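\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cpre}{\mathsf{CPre}}
\newcommand{\poly}{\mathrm{poly}}
\title{Emerson-Lei Games Are as Hard as\\ Their Zielonka Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hausmann, Jurdzi\'nski and Piterman solve Emerson-Lei games at a cost that is essentially a product of two factors: the number $z$ of leaves of the Zielonka tree, and the size of a universal tree. We ask, for each winning condition, how much of this cost is inherent.

When the cost is the number of evaluations of the predecessor operator, the universal tree can be removed. For every condition with $c$ colors, $O(zn^2\log(2ncz))$ evaluations decide the winner of a vertex in a game with $n$ vertices, and $z$ evaluations are necessary. The computation between evaluations is not efficient.

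For explicit arenas, we extend the memory requirement of a condition to a sequence of alternating memory measures. Under an exponential-time hypothesis for the polynomial hierarchy, the games of a class of conditions lie in $\Sigma^p_k$ exactly when the $k$-th measure is polynomial. Unconditionally, each level has a complete class. Under SETH, the memory requirement bounds the running time from below. In particular, the factor $c!$ for Emerson-Lei games cannot be improved to $(c!)^{1-\epsilon}$.
\end{abstract}

\section{Introduction}

Reactive synthesis and many decision problems for temporal logics reduce to infinite games between two players. In an Emerson-Lei game, the winner of a play is given by an arbitrary Boolean condition on the colors that occur infinitely often. Parity, Rabin and Streett games are special cases. Their complexity varies widely: Rabin games are NP-complete~\cite{EJ}, Emerson-Lei games are PSPACE-complete~\cite{HD}, and polynomial algorithms for parity games have recently been announced~\cite{Comin}.

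The Zielonka tree of a condition~\cite{Z} determines how much memory winning strategies need~\cite{DJW}. It also guides the best general algorithms. Hausmann, Jurdzi\'nski and Piterman~\cite{HJP} combine it with universal trees and obtain running times that are linear in its number $z$ of leaves and quasi-polynomial in the number $n$ of vertices. A reduction to parity games now gives a polynomial dependence on $n$, but it raises $z$ to a high power. This leaves two questions. Can a cost be both linear in $z$ and polynomial in $n$? And does the Zielonka tree only describe these algorithms, or the complexity of the games themselves?

We prove the following results.
\begin{itemize}
\item[--] \emph{Predecessor evaluations.} For every condition with $c$ colors, the winner of a vertex can be decided with $O(zn^2\log(2ncz))$ evaluations of the controllable predecessor operator (Theorem~\ref{thm:upper}). For every condition, $z$ evaluations are needed already on $O(c^2)$ vertices (Theorem~\ref{thm:lower}). This determines the deterministic black-box complexity of each condition up to a polynomial in $n$ and $c$.
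\item[--] \emph{The polynomial hierarchy.} We define numbers $m^+_k$ from the Zielonka tree, where $m^+_1$ is the memory requirement of player~0. Games can be decided with $k$ quantifier blocks in time linear in $m^+_k$, and they encode the opposite quantifier pattern with $\lfloor\log_2 m^+_k\rfloor$ variables per block (Theorem~\ref{thm:ph}). This classifies all classes of conditions, given as Zielonka DAGs, within the polynomial hierarchy.
\item[--] \emph{Running time.} Under the Strong Exponential Time Hypothesis (SETH), a large memory requirement is a lower bound on running time (Theorem~\ref{thm:seth}). It follows that the factor $c!$ in~\cite{HJP} is optimal up to $(c!)^{o(1)}$.
\end{itemize}
The first result counts evaluations only. Its algorithm does at least exponential work between them, so it does not improve the running times of~\cite{HJP}. Whether time $z\cdot\poly(n,c)$ is possible for all conditions remains open.

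Two ideas underlie these results. For the upper bound, we weigh the candidate certificates of both players, and discount each branch of the Zielonka tree by its share of the leaves. A descent through minimal dense sets then finds one evaluation that is bound to reduce one of the two weights. For the lower bounds, we show that a small arena can read which branch of the tree the players are using, and attach an arbitrary outcome to it.

\emph{Related work:}
The black-box model for fixpoint computations is studied in~\cite{BCJLM,ANP}. The closest result is due to Jha and Chalasani~\cite{JC}, who evaluate $d$ nested fixpoints with $O(n^2\log(nd+2))$ queries and exponential work. They use a contraction and a halving argument, in the tradition of~\cite{L,CLY}. Applied to the parity game obtained from an Emerson-Lei game, their bound is at least quadratic in $z$. We also eliminate weighted candidates, but use no contraction. For parity conditions our bound is of the same order as theirs.

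Under the Exponential Time Hypothesis, the dependence on the number $c$ of colors cannot be $2^{o(c\log c)}$~\cite{CJKLS,CPPST}. This leaves the constant in the exponent open. Our certificates are a form of the decompositions in~\cite{M,Z,DJW,HJP}. Round-robin strategies, and games in which the players name sets of colors, go back to~\cite{Z,DJW}.

\emph{Structure:}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:dec} describes certificates. Section~\ref{sec:upper} gives the algorithm. Section~\ref{sec:embed} embeds Zielonka trees into arenas and derives the black-box lower bound. Section~\ref{sec:explicit} treats explicit arenas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arenas, Games, and Winning Conditions}

Let $C$ be a set of $c\geq1$ colors. A \emph{condition} is a family $\alpha\subseteq2^C$. Emerson-Lei (EL) formulas, which are Boolean combinations of statements ``color $a$ occurs infinitely often'', define exactly these families. If such a statement concerns a Boolean test on colors, we count the test as a color of its own.

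An \emph{arena} consists of a set $V$ of $n$ vertices, a coloring $\gamma:V\to2^C$, and a monotone map $\cpre:2^V\to2^V$. At a vertex $v$, player~0 picks a set $X$ with $v\in\cpre(X)$, and player~1 picks the next vertex from $X$. A player who cannot move loses. Player~0 wins an infinite play if the set of colors seen infinitely often belongs to $\alpha$. Put
\[
\cpre_0(X)=\cpre(X),\qquad \cpre_1(X)=V\setminus\cpre(V\setminus X).
\]
From $v\in\cpre_p(X)$, player $p$ can move the play into $X$ or win at once. For every partition $V=X_0\uplus X_1$, each vertex lies in exactly one of $\cpre_0(X_0)$ and $\cpre_1(X_1)$.

An \emph{explicit} arena $G$ is a graph whose vertices are divided between the players, with the usual controllable predecessor operator. We write $|G|$ for its size. In the \emph{black-box model}, an algorithm knows $V$, $\gamma$ and $\alpha$, and learns about $\cpre$ only by evaluating it. General monotone maps matter here. They arise when the players exchange valuations of many propositions in each round, whereas a graph could be reconstructed from $O(n)$ evaluations~\cite{JC}.

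\subsection{Zielonka Trees}

The \emph{Zielonka tree} of $\alpha$ has nodes $t$ labeled by sets $\tau(t)\subseteq C$. The root has label $C$. The children of $t$ are labeled by the maximal subsets of $\tau(t)$ whose membership in $\alpha$ differs from that of $\tau(t)$. Player~0 \emph{owns} $t$ if $\tau(t)\notin\alpha$, and player~1 owns it otherwise. We say that $t$ \emph{contains} $Y$ if $Y\subseteq\tau(t)$. By maximality of the children:
\begin{equation}\label{eq:status}
\parbox{0.8\textwidth}{If $t$ contains $I$ and no child of $t$ does, then a play whose recurring colors are $I$ is lost by the owner of $t$.}
\end{equation}
Let $z(t)$ be the number of leaves in the subtree of $t$, and let $z\leq c!$ be the total number. A \emph{branch} is a path from the root to a leaf. Merging nodes with equal labels gives the \emph{Zielonka DAG} $D$. Its size $|D|$ includes the labels and is $2^{O(c)}$.

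The number $m^+$ is computed bottom-up. It is $1$ at leaves, the sum over the children at nodes of player~1, and the maximum at nodes of player~0. Exchanging the players gives $m^-$. These are the memory requirements of players~0 and~1~\cite{DJW}.

\begin{example}\label{ex:main}
A Streett condition with $k$ pairs has $m^+=k!$ and $|D|=2^{O(k)}$.

Now fix $j\geq1$, let $c$ be a multiple of $j+1$, and let $\alpha_{j,c}$ consist of the sets $I$ with $|I|\not\equiv1\pmod{j+1}$. A node with $i(j+1)>0$ colors belongs to player~1, and its children omit $j$ colors. Their children omit one more. Hence
\[
m^+=\prod_{i=1}^{c/(j+1)}\binom{i(j+1)}{j}\ \geq\ \frac{c!}{(j!\,c)^{c/(j+1)}}=(c!)^{1-1/(j+1)-o(1)}.
\]
\end{example}

The following bounds are quoted for comparison. Our proofs do not use them.

\begin{theorem}
\begin{enumerate}
\item Explicit EL games can be solved in time $z\cdot\poly(|G|,c)\cdot n^{O(\log c)}$. The factor $z$ is at most $c!$, and it is $k!$ for $k$ Streett pairs~\cite{HJP}.
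\item They reduce to parity games with $O(nz)$ vertices~\cite{CCFL}. Parity games with $N$ vertices can be solved with $O(N^{41})$ arithmetic operations~\cite{Comin}.
\item They are PSPACE-complete, also when the condition is given as a Zielonka DAG~\cite{HD}.
\end{enumerate}
\end{theorem}

\section{Emerson-Lei Games and Decompositions}\label{sec:dec}

We first record the output of the Zielonka-McNaughton recursion in a form that can be checked along single branches. Attach to each leaf one new child, called a \emph{terminal}. A terminal $t$ has $z(t)=1$ and, by convention, contains no set.

\begin{definition}
A \emph{split} of a nonempty set $S$ at a node $t$ is a sequence $(S_1,s_1),\ldots,(S_r,s_r)$, where the nonempty \emph{blocks} $S_i$ partition $S$ and each $s_i$ is a child of $t$. A \emph{$p$-decomposition} of $S$ at $t$ consists of
\begin{itemize}
\item[--] nothing, if $t$ is a terminal;
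\item[--] a split of $S$ and a $p$-decomposition of each $S_i$ at $s_i$, if $p$ owns $t$;
\item[--] a $p$-decomposition of $S$ at every child, if the opponent owns $t$.
\end{itemize}
\end{definition}

Following a decomposition downwards yields a \emph{trail}. It consists of a path $t_0,\ldots,t_k$, sets $S^0\supseteq\cdots\supseteq S^k$, and sets $B^0,\ldots,B^{k-1}$. If $p$ owns $t_i$, then $S^{i+1}$ is a block and $B^i$ is the union of the earlier blocks. Otherwise $S^{i+1}=S^i$ and $B^i=\emptyset$. The trail is \emph{complete} if $t_k$ is a terminal.

Consider a complete trail and $v\in S^k$. Let $j$ be the largest index such that $t_j$ contains $\gamma(v)$, and put
\[
N(v)=\begin{cases}
B^0\cup\cdots\cup B^j&\text{if $p$ owns $t_j$,}\\
B^0\cup\cdots\cup B^j\cup S^j&\text{otherwise.}
\end{cases}
\]
If there is no such $j$, put $N(v)=\emptyset$. The trail is \emph{good} if $v\in\cpre_p(N(v))$ for all $v\in S^k$. A decomposition is good if all its complete trails are. The empty set is considered to have a good decomposition.

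A vertex $v$ is \emph{decided} if the truth of $v\in\cpre(X)$ does not depend on $X$. A \emph{game at $t$} is a game in which every vertex whose color set is not contained in $t$ is decided. Every game is a game at the root.

A step of a trail from $t$ to a child $s$, with new set $S$ and earlier blocks $B$, induces a \emph{subgame} at $s$ with vertex set $S$. For $X\subseteq S$, a vertex $v$ belongs to its $\cpre_p(X)$ if, in the original game, it belongs to
\[
\begin{cases}
\cpre_p(B\cup X)&\text{if $s$ contains $\gamma(v)$,}\\
\cpre_p(B)&\text{if not, and $p$ owns $t$,}\\
\cpre_p(S)&\text{if not, and the opponent owns $t$.}
\end{cases}
\]
By the definition of $N(v)$, a decomposition at $t$ is good exactly when its immediate parts are good in the induced subgames.

\begin{lemma}\label{lem:dec}
A game at $t$ is determined. Player $p$ wins from $v$ if and only if $v$ lies in a set with a good $p$-decomposition at $t$.
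\end{lemma}

\begin{proof}
\emph{Good decompositions are winning.} At each node of the opponent, player $p$ keeps a pointer to a child. The pointers and the blocks containing the current vertex $v$ determine a complete trail. She moves into $N(v)$. If the opponent owns the node $t_j$ from the definition of $N(v)$, she advances its pointer cyclically.

Say that a move has depth $i$ if it ends in $B^i$, and depth $j$ otherwise. A move of depth $d$ preserves the trail up to $t_d$ and $S^d$. In an infinite play, let $d$ be the least depth that occurs infinitely often. Eventually $t_d$ and $S^d$ are fixed, and $t_d$ contains all colors seen. If $p$ owned $t_d$, the index of the current block at $t_d$ would never increase and would decrease infinitely often. So the opponent owns $t_d$. Its pointer advances infinitely often, each time at a color set not contained in the child pointed to. By~\eqref{eq:status}, player $p$ wins.

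\emph{The vertex set $U$ splits into two sets with good decompositions, one for each player.} We use induction on the height of $t$, and then on $|U|$. At a terminal all vertices are decided, and the claim is clear. Otherwise let $q$ own $t$. For each child, consider the subgame with $S=U$ and $B=\emptyset$. By duality it is the same game for both players.

If $1-q$ has a good decomposition of all of $U$ in each of these subgames, they combine into one at $t$. Otherwise $q$ has a good decomposition of a nonempty set $S_1$ at some child $s_1$. Apply the inner induction to the game on $U\setminus S_1$ in which the operator of $q$ is $X\mapsto\cpre_q(S_1\cup X)\setminus S_1$. Prepend $(S_1,s_1)$ to the resulting split of $q$. The operator of $1-q$ is unchanged on $U\setminus S_1$, so that player's decomposition remains good.
\end{proof}

\section{Solving Emerson-Lei Games with Few Evaluations}\label{sec:upper}

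\begin{theorem}\label{thm:upper}
For every condition, a deterministic algorithm decides the winner of a given vertex $v_0$ with at most
\[
2zn^2\ln\bigl(6n^2(c+2)z\bigr)+1
\]
queries of the form ``is $v\in\cpre(X)$?''.
\end{theorem}

To prove the theorem, we assign a weight to each player and show that the winner's weight stays above a fixed threshold. We then show that one query always suffices to reduce one of the weights by a fraction $1/(nz)$. All trails in this section start at the root.

\subsubsection*{Weights}

The algorithm \emph{marks} complete trails once it knows that they are not good. Initially nothing is marked. For a child $s$ of $t$, put $\omega(s)=z(s)/z(t)$. Let $\delta=1/(c+2)$. Give a split $\sigma=(S_1,s_1),\ldots,(S_r,s_r)$ of $S$ the prior weight
\[
P(\sigma)=(1-\delta)\Bigl(\frac{\delta}{n}\Bigr)^{r-1}\frac{\prod_i|S_i|!}{|S|!}\prod_i\omega(s_i).
\]
There are at most $n^{r-1}$ sequences of $r$ block sizes, and each belongs to $|S|!/\prod_i|S_i|!$ ordered partitions. Hence $\sum_\sigma P(\sigma)\leq(1-\delta)\sum_{r\geq1}\delta^{r-1}=1$.

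Let $\eta$ be a trail of player $p$ that ends at $t$. If $t$ is a terminal, put $W(\eta)=0$ if $\eta$ is marked and $W(\eta)=1$ otherwise. For other nodes put
\[
W(\eta)=\begin{cases}
\displaystyle\sum_\sigma P(\sigma)\prod_i W(\eta_{\sigma,i})&\text{if $p$ owns $t$,}\\[2ex]
\displaystyle\prod_{s}W(\eta_s)^{\omega(s)}&\text{otherwise.}
\end{cases}
\]
Here $\eta_{\sigma,i}$ extends $\eta$ by the $i$-th block of $\sigma$, and $\eta_s$ extends it to the child $s$. Let $W_p$ be the average of $W(\eta)$ over the $2^{n-1}$ trails of $p$ that consist of the root and a set $S^0\ni v_0$. All weights lie in $[0,1]$.

A decomposition can have exponentially many trails. The geometric mean in the second case ensures that it nevertheless has large weight.

\begin{lemma}\label{lem:weight}
If $p$ wins from $v_0$ and no good trail is marked, then
\[
W_p\geq\theta:=\bigl(6n^2(c+2)z\bigr)^{-n}.
\]
\end{lemma}

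\begin{proof}
By Lemma~\ref{lem:dec}, fix a good decomposition of a set containing $v_0$. Let $\eta$ be one of its trails, ending at $t$ with a set of size $a$. Let $h(t)\leq c+1$ be the largest distance from $t$ down to a terminal. We claim that
\[
W(\eta)\geq\lambda(a,t):=\frac1{a!}\Bigl(\frac\delta n\Bigr)^{a-1}(1-\delta)^{a\,h(t)}\,z(t)^{-a}.
\]
At terminals $W(\eta)=1$. At a node of the opponent, each child $s$ has $\lambda(a,s)\geq\lambda(a,t)$, and the exponents $\omega(s)$ sum to $1$. At a node of $p$, keep only the split $\sigma$ used by the decomposition, with block sizes $a_i$. Since $\omega(s_i)z(s_i)^{-a_i}\geq z(t)^{-a_i}$ and $h(s_i)\leq h(t)-1$, we get $P(\sigma)\prod_i\lambda(a_i,s_i)\geq\lambda(a,t)$. This proves the claim.

At the root, $(1-\delta)^{c+1}\geq1/e$ gives $\lambda\geq(e\,n^2(c+2)z)^{-n}$. Averaging over $S^0$ loses a factor of at most $2^n$, and $2e<6$.
\end{proof}

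\subsubsection*{Choosing a query}

\begin{lemma}\label{lem:dense}
Let $\rho>0$, and let $\nu$ be a measure of total mass at least $\rho|U|$ on the nonempty subsets of a nonempty set $U$. There is a nonempty $U'\subseteq U$ such that, for all $Y\subseteq U'$,
\[
\nu\{F: F\subseteq U',\ F\cap Y\neq\emptyset\}\geq\rho|Y|.
\]
\end{lemma}

\begin{proof}
Choose a minimal nonempty $U'$ with $\nu\{F:F\subseteq U'\}\geq\rho|U'|$. For nonempty $Y\subseteq U'$, minimality gives $\nu\{F:F\subseteq U'\setminus Y\}\leq\rho|U'\setminus Y|$. This also holds for $Y=U'$, where both sides are zero. Subtract the second inequality from the first.
\end{proof}

Assume $W_0,W_1>0$. Without making any query, we construct a path $t_0,t_1,\ldots$ from the root to a terminal. At depth $i$ we maintain a partition
\[
V=U^i\uplus A_0^i\uplus A_1^i,\qquad U^i\neq\emptyset,
\]
where the sets $A_p^i$ grow with $i$. For each player $p$ we also maintain a measure $\mu_p^i$ on trails of positive weight that end at $t_i$. Let $b_p^i$ be the product of $\omega(t_{l+1})$ over all $l<i$ such that $p$ owns $t_l$. There are two invariants.
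\begin{itemize}
\item[(I)] Every trail in the support of $\mu_p^i$ satisfies $S^l\subseteq U^l\cup A_p^l$ for $l\leq i$, and $B^l\subseteq A_p^l$ for $l<i$.
\item[(II)] For all $Y\subseteq U^i$, the trails with $S^i\cap Y\neq\emptyset$ have $\mu_p^i$-mass at least $b_p^i|Y|/n$.
\end{itemize}

\emph{At the root.} For each player, draw $S^0\ni v_0$ with probability proportional to its weight. Apply Lemma~\ref{lem:dense} with $\rho=1/n$ to the sets of player~0 and obtain $U'\subseteq V$. Let $\mu_0^0$ be the restriction of her distribution to $S^0\subseteq U'$. Restrictions are never renormalized.

We have $v_0\in U'$, so the sets $S^0\cap U'$ of player~1 are nonempty. Apply the lemma to them, with the same $\rho$, and obtain $U^0\subseteq U'$. Let $\mu_1^0$ be the restriction to $S^0\cap U'\subseteq U^0$. With $A_0^0=U'\setminus U^0$ and $A_1^0=V\setminus U'$, both invariants hold.

\emph{From depth $i$ to $i+1$.} Let $q$ own $t_i$. Take a trail $\eta$ according to $\mu_q^i$, and discard it unless $S^i$ meets $U^i$. Draw a split $\sigma$ with probability
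\begin{equation}\label{eq:draw}
P(\sigma)\prod_lW(\eta_{\sigma,l})\big/W(\eta).
\end{equation}
Extend $\eta$ by the first block that meets $U^i$, and let $F$ be the intersection of this block with $U^i$.

By (II), these extensions have total mass at least $b_q^i|U^i|/n$. Choose a child $t_{i+1}$ that receives at least the fraction $\omega(t_{i+1})$ of it. Apply Lemma~\ref{lem:dense}, with $\rho=b_q^{i+1}/n$, to the sets $F$ of the extensions to this child. This gives $U^{i+1}\subseteq U^i$. Let $\mu_q^{i+1}$ keep the extensions to $t_{i+1}$ with $F\subseteq U^{i+1}$. Obtain $\mu_{1-q}^{i+1}$ by extending all trails of the other player to $t_{i+1}$. Finally put
\[
A_q^{i+1}=A_q^i,\qquad A_{1-q}^{i+1}=A_{1-q}^i\cup(U^i\setminus U^{i+1}).
\]

For player $q$, the earlier blocks avoid $U^i$, so $B^i\subseteq S^i\setminus U^i\subseteq A_q^i$. Also $S^{i+1}\subseteq F\cup A_q^i$. This gives (I), and Lemma~\ref{lem:dense} gives (II). For the other player, the last set of each trail, the union $U\cup A_{1-q}$ and the number $b_{1-q}$ are unchanged. So both invariants are inherited.

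\emph{The query.} At the terminal $t_k$, choose any $v\in U^k$. Let $t_j$ be the last node that contains $\gamma(v)$, and let $q$ be its owner. Put
\[
X_q=A_q^j,\qquad X_{1-q}=U^j\cup A_{1-q}^j,
\]
and ask whether $v\in\cpre(X_0)$. The two sets partition $V$, so the answer names a player $p$ with $v\notin\cpre_p(X_p)$. Mark all trails in the support of $\mu_p^k$ with $v\in S^k$.

\subsubsection*{Progress}

\begin{lemma}\label{lem:progress}
No trail marked in this round is good. The round multiplies $W_p$ by at most $1-1/(nz)$.
\end{lemma}

\begin{proof}
By (I), each marked trail has $N(v)\subseteq X_p$. Monotonicity gives $v\notin\cpre_p(N(v))$, so the trail is not good.

Write $W'$ for the new weights. For a trail of positive weight, let $\kappa(\eta)=1-W'(\eta)/W(\eta)\in[0,1]$, and put $L_i=\sum_\eta\mu_p^i(\eta)\kappa(\eta)$. By (II) with $Y=\{v\}$, we have $L_k\geq b_p^k/n$.

If $p$ owns $t_i$, then $\kappa(\eta)$ is the expectation under~\eqref{eq:draw} of $1-\prod_l(1-\kappa(\eta_{\sigma,l}))$. This quantity is at least the value of $\kappa$ at the selected extension. Hence $L_i\geq L_{i+1}$. If the opponent owns $t_i$ and $s=t_{i+1}$, then
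\[
\kappa(\eta)\geq1-(1-\kappa(\eta_s))^{\omega(s)}\geq\omega(s)\,\kappa(\eta_s).
\]
Hence $L_i\geq\omega(t_{i+1})L_{i+1}$. These factors, together with those in $b_p^k$, make up all factors $\omega$ along the path. Therefore
\[
1-\frac{W'_p}{W_p}\ \geq\ L_0\ \geq\ \frac1n\prod_{i=1}^k\omega(t_i)=\frac1{nz}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Repeat the round until some $W_p$ is below $\theta$, and declare $1-p$ the winner. This is correct by Lemmas~\ref{lem:dec}, \ref{lem:weight} and~\ref{lem:progress}. After $T$ rounds we have $W_0W_1\leq e^{-T/(nz)}$, while a further round requires $W_0W_1\geq\theta^2$. So there are at most $2nz\ln(1/\theta)+1$ rounds. All sums are finite and all weights are algebraic numbers, so the procedure is effective.
\end{proof}

Running the algorithm for every vertex computes both winning regions. Strategies need no further queries. Among the monotone maps consistent with the answers, take the one least favorable to a given player. The algorithm behaves identically on it, so she wins the same vertices there. Her winning strategies for that map also win the actual game.

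\section{Embedding Zielonka Trees into Arenas}\label{sec:embed}

From now on we use the Zielonka tree without terminals, except when referring to decompositions. Let $\varphi$ assign a truth value to each branch. In the \emph{tree game} for $\varphi$, the players descend from the root, and the owner of each node picks a child. Player~0 wins if $\varphi$ is true on the resulting branch. We show that every tree game can be played on an arena with condition $\alpha$.

Fix a family $\mathcal Y\subseteq2^C$. The \emph{trace} $T(\pi)$ of a branch $\pi$ consists of those $Y\in\mathcal Y$ for which player~1 owns the last node of $\pi$ that contains $Y$.

Let $f:2^{\mathcal Y}\to\{0,1\}$ be monotone. The arena $G_f$ has an uncolored vertex $r$ and, for each $Y\in\mathcal Y$, a vertex $g_Y$ with colors $Y$. The only move from $g_Y$ leads to $r$. We put $r\in\cpre(X)$ exactly when $f(\{Y:g_Y\in X\})=1$.

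\begin{lemma}\label{lem:embed}
The winner from $r$ in $G_f$ is the winner of the tree game for $\pi\mapsto f(T(\pi))$.
\end{lemma}

\begin{proof}
Fix a winning strategy of player $p$ in the tree game. She keeps a pointer to a child at each inner node of the opponent. The strategy and the pointers determine a branch $\pi$ that she wins. If $p=0$, she can therefore force a move from $r$ to some $g_Y$ with $Y\in T(\pi)$. If $p=1$, she can force a move to some $g_Y$ with $Y\notin T(\pi)$. In both cases the opponent owns the last node of $\pi$ that contains $Y$. Call this node \emph{hit}, and advance its pointer cyclically if it has one.

Consider the least depth at which there are infinitely many hits. Eventually the branch is fixed down to its node $t$ at that depth, and $t$ contains all colors seen. For each child of $t$, infinitely many visited sets are not contained in that child. The opponent owns $t$, so $p$ wins by~\eqref{eq:status}.
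\end{proof}

\begin{theorem}\label{thm:lower}
For every condition, every deterministic black-box algorithm that decides the winner of a vertex makes at least $z$ evaluations of $\cpre$ on some arena with at most $c^2+2$ vertices.
\end{theorem}

\begin{proof}
Let $\mathcal Y$ consist of all sets of at most two colors. We claim that $T(\pi)\not\subseteq T(\pi')$ for distinct branches $\pi,\pi'$.

Suppose that they part at $t$, towards the children $s$ and $s'$. The labels of these children are incomparable. Take $Y=\tau(s')$ if player~1 owns $t$, and $Y=\tau(s)$ otherwise. The last node containing $Y$ then belongs to player~1 on $\pi$ and to player~0 on $\pi'$. On each of the two branches, if that node has a successor, choose a color of $Y$ missing from the successor's label. The set of the at most two chosen colors has the same last nodes as $Y$. It lies in $T(\pi)\setminus T(\pi')$, which proves the claim.

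Given any $\varphi$, put $f(T(\pi))=\varphi(\pi)$. Put $f=1$ on strict supersets of traces, and $f=0$ on all other sets. By the claim, $f$ is well defined and monotone. An evaluation of $\cpre$ in $G_f$ reveals at most one value of $\varphi$.

By Lemma~\ref{lem:embed}, the algorithm thus evaluates a read-once AND/OR formula with $z$ inputs. This requires all $z$ inputs in the worst case. Indeed, an adversary can keep each gate undetermined until its last input is read, by giving every earlier completed child the value that does not decide the gate.
\end{proof}

For explicit arenas, we need $f$ to have a small monotone circuit. Encode a branch by one bit for each edge of the DAG $D$, indicating whether the branch uses that edge.

\begin{lemma}\label{lem:circuit}
From $D$ and a Boolean circuit for $\varphi$, one can compute in polynomial time an explicit arena and a vertex whose winner under $\alpha$ is the winner of the tree game for $\varphi$.
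\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the set of labels in $D$, and let $x_s$ be the bit ``$\tau(s)\in T(\pi)$''. For a child $s$ of $t$, define the following monotone formulas, where $s'$ ranges over the other children of $t$:
\[
\begin{array}{lll}
\text{player 1 owns $t$:}&\mathit{yes}(t,s)=\bigwedge_{s'}x_{s'},&\mathit{no}(t,s)=x_s;\\[1ex]
\text{player 0 owns $t$:}&\mathit{yes}(t,s)=x_s,&\mathit{no}(t,s)=\bigvee_{s'}x_{s'}.
\end{array}
\]
Suppose that $\pi$ visits $t$. The last node of $\pi$ containing $\tau(s)$ is $s$ if $\pi$ continues to $s$, and it is $t$ otherwise. So $\mathit{yes}(t,s)$ says that $\pi$ continues to $s$, and $\mathit{no}(t,s)$ says that it does not.

Let $\mathit{on}$ be true and $\mathit{off}$ be false at the root, and define
\begin{align*}
\mathit{on}(t,s)&=\mathit{on}(t)\wedge\mathit{yes}(t,s),&\mathit{on}(s)&=\textstyle\bigvee_t\mathit{on}(t,s),\\
\mathit{off}(t,s)&=\mathit{off}(t)\vee\mathit{no}(t,s),&\mathit{off}(s)&=\textstyle\bigwedge_t\mathit{off}(t,s),
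\end{align*}
where $t$ ranges over the parents of $s$. By induction along $D$, on input $T(\pi)$ these gates compute every edge bit of $\pi$ and its negation. Push the negations in $\varphi$ to the inputs, and substitute these gates. The result is a monotone circuit $f$ with $f(T(\pi))=\varphi(\pi)$.

In $G_f$, replace $r$ by this circuit. Give the OR gates to player~0 and the AND gates to player~1, and use the vertices $g_Y$ as inputs. Constants are gates without inputs. Starting at the output gate, the players can force exactly the sets of inputs that they could force from $r$. So Lemma~\ref{lem:embed} applies.
\end{proof}

\section{The Complexity of Games on Explicit Arenas}\label{sec:explicit}

In this section the input is an explicit arena $G$, a vertex, and the Zielonka DAG $D$. The question is whether player~0 wins.

\subsubsection*{Alternating memory}

\begin{definition}
Fix $M\geq1$. Every node is \emph{$(p,0)$-rich}. For $k\geq1$, a node is \emph{$(p,k)$-rich} if its subtree has $M$ pairwise incomparable $(1-p,k-1)$-rich nodes such that $p$ owns the last common ancestor of any two of them. Let $m^+_k$ be the largest $M$ for which the root is $(1,k)$-rich, and $m^-_k$ the largest $M$ for which it is $(0,k)$-rich.
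\end{definition}

Let $R_{p,k}(t)$ be the largest size of such a set of nodes in the subtree of $t$. Richness passes to ancestors, so $R_{p,k}(t)=0$ if $t$ is not $(1-p,k-1)$-rich. Otherwise, with $s$ ranging over the children of $t$,
\[
R_{p,k}(t)=\begin{cases}
\max\{1,\ \sum_sR_{p,k}(s)\}&\text{if $p$ owns $t$,}\\
\max\{1,\ \max_sR_{p,k}(s)\}&\text{otherwise.}
\end{cases}
\]
These numbers depend only on the label of $t$ and can be computed on $D$ in polynomial time. The recurrence also gives $m_1^+=m^+$ and $m_1^-=m^-$.

A \emph{$\Sigma_k$-sentence of width $b$} has $k$ alternating blocks of $b$ quantified Boolean variables, starting existentially, followed by a circuit. A \emph{$\Pi_k$-sentence} starts universally.

\begin{theorem}\label{thm:ph}
Fix $k\geq1$.
\begin{enumerate}
\item A $\Sigma_k$-machine decides whether player~0 wins in time $m_k^+\cdot\poly(|G|,|D|)$.
\item From $D$ and a $\Pi_k$-sentence of width at most $\log_2m_k^+$, one can compute in polynomial time a game with this condition that player~0 wins exactly when the sentence is true.
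\end{enumerate}
Both statements also hold for $m_k^-$, with $\Sigma_k$ and $\Pi_k$ exchanged.
\end{theorem}

\begin{proof}
(1) Let $M\geq2$ and $q=1-p$. We show by induction on $k$ that, if $t$ is not $(q,k)$-rich, then a $\Sigma_k$-machine decides whether $p$ wins a vertex of a game at $t$ in time $M\cdot\poly(|G|,|D|)$. The games considered are $G$ and its iterated subgames. They have descriptions of polynomial size, and their operators can be evaluated in polynomial time. Taking $p=0$ and $M=m_k^+ +1$ gives the statement.

Let $K$ consist of $t$ and all its $(p,k-1)$-rich descendants. The machine guesses a set containing the given vertex. It then guesses a $p$-decomposition of this set, down to the first nodes outside $K$.

Fix a vertex $u$. The nodes of $K$ at which $u$ occurs in the decomposition form a tree that branches only at nodes of $q$. This tree has fewer than $M$ leaves, since otherwise $t$ would be $(q,k)$-rich. Summing over $u$, the guess has size $M\cdot\poly(|G|,|D|)$.

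By Lemma~\ref{lem:dec}, the guess extends to a good decomposition exactly when $p$ wins every vertex of every subgame induced at the nodes where it stops. At terminals this is checked directly, which covers $k=1$. Any other such node is not $(p,k-1)$-rich. By induction, ``$q$ wins some vertex of this subgame'' is a $\Sigma_{k-1}$-property. The machine chooses a subgame universally and checks the negation. It uses $k$ quantifier blocks in total.

(2) Put $M=m_k^+$, and let $b$ be the width. By Lemma~\ref{lem:circuit}, it suffices to describe a circuit $\varphi$ on branches. It reads the branch in phases $i=k,\ldots,1$. The active player $p$ alternates between phases, starting with player~1. Phase $i$ starts at a $(p,i)$-rich node, with a counter $a=0$. Write $R=R_{p,i}$. At the current node $t$, the circuit proceeds as follows.
\begin{itemize}
\item[--] If $R(t)=1$, the phase ends at $t$.
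\item[--] Otherwise, if $p$ owns $t$, the branch must continue to a child $s$ with $R(s)\geq1$. The circuit adds to $a$ the values of $R$ at the children that precede $s$ in a fixed order.
\item[--] Otherwise the branch must continue to the first child that maximizes $R$.
\end{itemize}
The first player to violate a requirement loses. A completed phase ends at a $(1-p,i-1)$-rich node, where the next phase starts. The value $a\bmod2^b$ is assigned to the next block of variables. If all phases are completed, $\varphi$ evaluates the circuit of the sentence.

Within a phase, the inactive player has only one legal move at each of his nodes. The active player can obtain any counter value below the initial value of $R$, which is at least $2^b$. Hence the tree game is the evaluation game of the sentence. The circuit $\varphi$ has polynomial size.

Exchanging the players gives the statements for $m_k^-$.
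\end{proof}

An exact classification needs an assumption, since every class would be tractable if $\mathrm P=\mathrm{PSPACE}$. A \emph{$\Sigma_k$-circuit} is a circuit with $k$ alternating blocks of additional quantified inputs, the first block being existential. We use the following nonuniform analogue of the Exponential Time Hypothesis.
\begin{quote}
$(H_k)$ There is $\epsilon>0$ such that, for all large $b$, no $\Sigma_k$-circuit of size $2^{\epsilon b}$ decides the $\Pi_k$-sentences of width $b$ with at most $b^2$ gates.
\end{quote}

\begin{corollary}
Let $\mathcal C$ be a class of conditions. If $m_k^+$ is polynomial in $|D|$ on $\mathcal C$, then the games of $\mathcal C$ are decided by a polynomial-time $\Sigma_k$-machine. Under $(H_k)$, the converse holds.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:ph}(1). If $m_k^+$ is not polynomially bounded, then $\mathcal C$ contains a sequence of conditions with $b=\lfloor\log_2m_k^+\rfloor\to\infty$ and $|D|=2^{o(b)}$. Composing Theorem~\ref{thm:ph}(2) with the machine gives $\Sigma_k$-circuits of size $2^{o(b)}$ for these $b$. This contradicts $(H_k)$.
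\end{proof}

\begin{example}
For every $k\geq1$ there is a class whose games are $\Sigma_k^p$-complete. A \emph{diamond} is a node with two children that have a common child. Stack $k$ groups of $b$ diamonds, identifying the bottom of a diamond with the top of the next. Between consecutive groups, insert a single edge instead.

Use the nodes of this DAG as colors, and label each node by the set of nodes reachable from it, including itself. The DAG is a graded lattice, so every set of colors has a unique lowest node containing it. Accept the set if that node has odd depth. The maximal subsets of a label with the opposite status are then the labels of its children. So the DAG is the Zielonka DAG of this condition.

Player~0 chooses in the first group, player~1 in the second, and so on. Hence $m_k^-\geq2^b$ and $m_k^+=1$. Theorem~\ref{thm:ph} gives both hardness and membership.
\end{example}

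\subsubsection*{Memory bounds running time}

SETH~\cite{IP} implies that, for every $\epsilon>0$, satisfiability of CNF formulas with $b$ variables cannot be decided in time $2^{(1-\epsilon)b}$ times a polynomial in the formula size.

\begin{theorem}\label{thm:seth}
Let $\alpha_1,\alpha_2,\ldots$ be conditions with memory requirements $M_i=m^+(\alpha_i)\to\infty$, where $M_{i+1}\leq M_i^{1+o(1)}$. Suppose that their first $i$ Zielonka DAGs can be computed in time $M_i^{o(1)}$. Under SETH, for no $\epsilon>0$ can explicit games with condition $\alpha_i$ be decided in time $M_i^{1-\epsilon}\poly(|G|,|D|)$. The same holds with $m^-$ in place of $m^+$.
\end{theorem}

\begin{proof}
Given a CNF formula with $b$ variables, take the least $i$ with $M_i\geq2^b$. Then $M_i=2^{b+o(b)}$ and $|D|=2^{o(b)}$. Unsatisfiability is expressed by a $\Pi_1$-sentence of width $b$. Theorem~\ref{thm:ph}(2) turns it into a game whose size is $2^{o(b)}$ times a polynomial in the formula size. The assumed algorithm would decide this game in time $2^{(1-\epsilon+o(1))b}$ times a polynomial. For $m^-$, use satisfiability.
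\end{proof}

\begin{corollary}
Under SETH, for no $\epsilon>0$ can EL games with $c$ colors be decided in time $(c!)^{1-\epsilon}\poly(|G|)$.
\end{corollary}

\begin{proof}
We may assume $\epsilon<1$. Take the conditions $\alpha_{j,c}$ of Example~\ref{ex:main}, with $j$ fixed and $1/(j+1)<\epsilon/2$. Their formulas and DAGs can be constructed in time $2^{O(c)}$. Consecutive memory requirements differ by a factor polynomial in $c$. Moreover $(c!)^{1-\epsilon}\leq(m^+)^{1-\epsilon/2}$ for large $c$. So Theorem~\ref{thm:seth} applies.
\end{proof}

Theorem~\ref{thm:seth} applies in the same way to Streett conditions and their factor $k!$.

\begin{remark}
There is a barrier to lower bounds above the memory requirement. By Theorem~\ref{thm:ph}(1) with $k=1$, both outcomes of a game can be verified in time $\max(m^+,m^-)\cdot\poly(|G|,|D|)$. Suppose that satisfiability with $b$ variables reduced deterministically, in time $2^{o(b)}$, to games with $\max(m^+,m^-)\leq2^{(1-\epsilon)b}$. Then the nondeterministic version of SETH~\cite{CGIMPS} would fail.
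\end{remark}

\section{Conclusion}

The Zielonka tree of a condition governs the complexity of its games in three ways. Its number of leaves is the deterministic black-box cost, up to a polynomial in the numbers of vertices and colors. Its alternating memory measures locate the explicit games in the polynomial hierarchy. Its memory requirement bounds their running time from below under SETH. The quasi-polynomial size of universal trees enters none of these bounds.

The main open question is whether Theorem~\ref{thm:upper} can be matched in running time. Our algorithm sums over all splits of a set, and we know no efficient substitute for these sums. For conditions whose memory requirements are much smaller than $z$, a gap also remains between the conditional lower bound and the known algorithms.

\end{document}
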